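\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath,enumitem}
\usepackage[british]{babel}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}
\newenvironment{claimproof}{\renewcommand{\qedsymbol}{$\blacktriangleleft$}\begin{proof}}{\end{proof}}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qp}{\mathbb{Q}_{>0}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\supp}{supp}

\title{A Canonical Sums and Products Theorem over the Rationals}
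\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a canonical version of the finite sums and products theorem over the rationals. For every $k$ and every colouring of the positive rationals, with any number of colours, there are $x_1,\ldots,x_k$ with the following property. Either all their subset sums and subset products have the same colour, or the $x_i$ have distinct colours and each of the two families, the sums and the products, is either rainbow or coloured according to the last variable used. The $x_i$ may be taken to grow arbitrarily fast, and in this form none of the five resulting alternatives can be omitted.
\end{abstract}

\maketitle

\section{Introduction}

A central theme of Ramsey theory is the search for monochromatic patterns built from addition and multiplication. For a single operation, Hindman's theorem \cite{Hindman74} says that every finite colouring of $\N$ admits an infinite sequence whose finite sums all have the same colour, and the same follows for products. Hindman \cite{Hindman79} showed that one infinite sequence cannot always serve for both operations, and he conjectured that arbitrarily long finite sequences can.

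Green and Sanders \cite{GreenSanders} found monochromatic sets $\{x,y,x+y,xy\}$ in large prime fields, Moreira \cite{Moreira} found monochromatic sets $\{x,x+y,xy\}$ in $\N$, and Bowen and Sabok \cite{BowenSabok} found $\{x,y,x+y,xy\}$ in $\mathbb{Q}$. Alweiss \cite{Alweiss} then settled the rational form of the conjecture for any number of variables.

\begin{theorem}[Finite sums and products]\label{thm:alweiss}
For every $k$ and every finite colouring of $\Qp$, there are $x_1,\ldots,x_k\in\Qp$ whose non-empty subset sums and subset products all have the same colour.
\end{theorem}

A proof of the conjecture in $\N$ has recently been announced by OpenAI \cite{OpenAI}.

All of these results need the palette to be finite. A \emph{canonical} theorem, in the sense of Erd\H{o}s and Rado \cite{ErdosRado}, drops this assumption and lists the colour patterns which remain unavoidable. Arithmetic progressions need two patterns, monochromatic and rainbow, as Erd\H{o}s and Graham \cite{ErdosGraham} showed. Gir\~ao \cite{Girao} proved the same for polynomial progressions, and Fox, Wigderson and Zhao \cite{FWZ} gave a second proof. The canonical form of Hindman's theorem is due to Taylor \cite{Taylor}, and its finite counterpart to Pr\"omel and Voigt \cite{PromelVoigt}.

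\begin{theorem}[Canonical finite sums]\label{thm:pv}
For every $k$ and every colouring of $\N$, there are $x_1,\ldots,x_k\in\N$, not necessarily listed in increasing order, such that the colour of $\sum_{i\in I}x_i$, as a function of the non-empty set $I\subseteq\{1,\ldots,k\}$, is constant, or is an injective function of $\max I$, or is injective.
\end{theorem}

This leaves the canonical problem for sums and products together. To our knowledge it has not been solved over $\N$ or over $\mathbb{Q}$, even for $\{x,y,x+y,xy\}$. In this paper we solve it over the rationals, for any number of variables.

Given $x_1,\ldots,x_k\in\Qp$, the \emph{sums} and the \emph{products} are the expressions $\sum_{i\in I}x_i$ and $\prod_{i\in I}x_i$ with $|I|\geq2$. The \emph{leading term} of either expression is $x_{\max I}$. The \emph{configuration} consists of the $x_i$, the sums and the products, where different expressions count as different members. Under a colouring, we say that the sums are \emph{dominated} if each sum has the colour of its leading term, and \emph{rainbow} if no sum shares its colour with any other member of the configuration. We use the same two words for the products.

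\begin{theorem}[Canonical finite sums and products]\label{thm:main}
Let $k\geq2$ and let $c$ be any colouring of $\Qp$. Then there are $x_1,\ldots,x_k\in\Qp$ such that either
\begin{enumerate}[label=$(\mathrm{T\arabic*})$]
\item\label{T1} the whole configuration is monochromatic,
\end{enumerate}
or $x_1,\ldots,x_k$ have distinct colours and one of the following holds:
\begin{enumerate}[label=$(\mathrm{T\arabic*})$,start=2]
\item\label{T2} the sums and the products are both dominated,
\item\label{T3} the sums are dominated and the products are rainbow,
\item\label{T4} the sums are rainbow and the products are dominated,
\item\label{T5} the sums and the products are both rainbow.
\end{enumerate}
Moreover, given any real-valued function $F$ on finite sequences of positive rationals, we may require that $x_i>F(x_1,\ldots,x_{i-1})$ for every $i\in\{1,\ldots,k\}$.
\end{theorem}

For instance, every colouring admits $x,y$ such that either $\{x,y,x+y,xy\}$ is monochromatic, or $c(x)\neq c(y)$ and each of $x+y$ and $xy$ has the colour of $y$ or a colour of its own. If there are fewer than $k$ colours then only \ref{T1} can occur, so Theorem~\ref{thm:main} contains Theorem~\ref{thm:alweiss}. Our second result says that the list is minimal.

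\begin{theorem}\label{thm:sharp}
Let $k\geq5$. Theorem~\ref{thm:main} becomes false if any one of \ref{T1}--\ref{T5} is omitted. For \ref{T1}, \ref{T2}, \ref{T3} and \ref{T5}, this is so even without the growth requirement.
\end{theorem}

We do not know whether \ref{T4} is needed when no growth is required. Our argument divides by the variables, and it does not give a canonical theorem in $\N$.

The proof uses the method of shifting and scaling variables introduced by Alweiss \cite{Alweiss}. Where he applies the polynomial van der Waerden theorem, we apply a canonical theorem for several colourings with a common palette. Such tuples of colourings were used by Gir\~ao \cite{Girao}, and we follow the strategy of \cite{ErdosGraham,FWZ} in deducing the canonical theorem from a density theorem. With infinitely many colours one must also prevent unwanted coincidences, in particular between a sum and a product. We do this by comparing different colourings in the tuple and then making a generic change of scale.

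\section{Preliminary definitions and notation}\label{sec:not}

We write $[n]=\{1,\ldots,n\}$ and $\N_0=\N\cup\{0\}$. A \emph{colouring} is a function to an arbitrary set. The standard basis vectors of $\Z^D$ are $\be_1,\ldots,\be_D$. For $v\in\Z^D$ and $d\in\N$, let $\supp v=\{\alpha\mid v_\alpha\neq0\}$ and
\[
d*v=(dv_1,d^2v_2,\ldots,d^Dv_D).
\]
Note that $d*(d'*v)=(dd')*v$.

For a vector $\bx$ and a set $S$ of indices, let $x_S=\prod_{j\in S}x_j$. For sets $B_1,B_2,\ldots$, let $B_I=\bigcup_{j\in I}B_j$. We denote by $\cS_i$ the family of non-empty subsets of $[i-1]$. Given a finite set $\Lambda\subset\Qp$, let $\cP_i(\Lambda)$ be the finite set of polynomials
\[
P=\sum_{S\in\cS_i}a_SX_S\qquad\text{with all }a_S\in\Lambda\cup\{0\}.
\]
The \emph{support} of a multilinear polynomial $P=\sum a_SX_S$ is $\supp P=\{S\mid a_S\neq0\}$.

We call a map $h\colon\Qp^n\to\Qp^n$ \emph{triangular} if $h(\bx)_i=\rho_ix_i+r_i(x_1,\ldots,x_{i-1})$ for every $i$, where $\rho_i\in\Qp$ is a constant and $r_i$ is a non-negative function. A composition of triangular maps is triangular.

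We shall use the Herglotz--Bochner theorem, Weyl's equidistribution theorem for polynomials, and the following four results. The first is the finite form of the multidimensional polynomial Szemer\'edi theorem.

\begin{theorem}[Bergelson and Leibman \cite{BergLeib}]\label{thm:BL}
Let $\delta>0$ and let $p_1,\ldots,p_r\colon\Z\to\Z^D$ be polynomial maps with integer coefficients which vanish at $0$. If $R$ is large enough, then every subset of $[R]^D$ of size at least $\delta R^D$ contains $\{z+p_1(d),\ldots,z+p_r(d)\}$ for some $z\in\Z^D$ and $d\in\N$.
\end{theorem}

\begin{theorem}[Graham and Rothschild \cite{GrahamRothschild}]\label{thm:GR}
For every $K$ there is $n$ with the following property. Whenever the unordered pairs of disjoint non-empty subsets of $[n]$ are $2$-coloured, there are pairwise disjoint non-empty sets $W_1,\ldots,W_K\subseteq[n]$ such that all pairs $\{W_I,W_J\}$, with $I,J\subseteq[K]$ disjoint and non-empty, have the same colour.
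\end{theorem}

The next statement follows from Taylor's infinite theorem by compactness.

\begin{theorem}[Taylor \cite{Taylor}]\label{thm:taylor}
For every $\ell$ there is $K$ with the following property. For every colouring $\chi$ of the non-empty subsets of $[K]$, there are non-empty sets $E_1,\ldots,E_\ell\subseteq[K]$ with $\max E_j<\min E_{j+1}$ such that the relation $\chi(E_I)=\chi(E_J)$, on non-empty sets $I,J\subseteq[\ell]$, is one of these five: it always holds; $\min I=\min J$; $\max I=\max J$; both $\min I=\min J$ and $\max I=\max J$; or $I=J$.
\end{theorem}

The last result is needed only for Theorem~\ref{thm:sharp}.

\begin{theorem}[Mahler \cite{Mahler}]\label{thm:mahler}
Let $G$ be a finitely generated multiplicative group of non-zero rationals, and let $a,b$ be non-zero rationals. Then $a\xi+b\eta=1$ has finitely many solutions with $\xi,\eta\in G$.
\end{theorem}

\section{Proof of a canonical theorem for polynomial boxes}\label{sec:box}

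In this section we prove the statement which drives each step of the main argument. It is a relative of the canonical Gallai--Witt theorem \cite{DGPV} in which the coordinates are dilated by different powers of $d$. Two features matter later: different colourings are compared with one another, and a bounded set of colours, which may depend on $d$, can be avoided.

\begin{theorem}\label{thm:box}
For all $D,L,m,M\in\N$ there is a finite set $Z\subset\N_0^D\times\N$ with the following property. Let $\chi_1,\ldots,\chi_m$ be colourings of $\N_0^D$ with a common palette, and let $C_1,C_2,\ldots$ be sets of at most $M$ colours each. Then there are $(z,d)\in Z$ and $U_1,\ldots,U_m\subseteq[D]$ such that the following hold for all $a,b\in[m]$ and $v,v'\in\{0,\ldots,L\}^D$.
\begin{enumerate}[label=$(\mathrm{B\arabic*})$]
\item\label{B1} If $\supp(v-v')\subseteq U_a$, then $\chi_a(z+d*v)=\chi_a(z+d*v')$.
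\item\label{B2} If $\chi_a(z+d*v)=\chi_b(z+d*v')$, then $\supp(v-v')\subseteq U_a$.
\item\label{B3} If $\chi_a(z+d*v)\in C_d$, then $U_a=[D]$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that each $C_d$ is given as a list of $M$ colours, with repetitions allowed. Call the colourings together with these lists a \emph{system}. Up to the names of the colours, a system is an equivalence relation on the countable set $([m]\times\N_0^D)\sqcup(\N\times[M])$. The systems therefore form a compact metrisable space under pointwise convergence.

Say that $(z,d)\in\N_0^D\times\N$ is \emph{good} for a system if \ref{B1}--\ref{B3} hold for some $U_1,\ldots,U_m$. For fixed $(z,d)$ this is a clopen condition on the system. By compactness, it suffices to show that every system has a good pair. Suppose then that the closed set $\cX$ of systems with no good pair is non-empty.

The \emph{rescaling} of a system by $(z,d)$ is given by $\chi'_a(v)=\chi_a(z+d*v)$ and $C'_{d'}=C_{dd'}$. If $(z',d')$ is good for the rescaling, then $(z+d*z',dd')$ is good for the original system. Hence $\cX$ is closed under rescaling.

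Call $(a,\alpha)\in[m]\times[D]$ \emph{flat} if $\chi_a(v+\be_\alpha)=\chi_a(v)$ for all $v\in\N_0^D$. Flat pairs stay flat under rescalings and limits. Fix a system in $\cX$ with as many flat pairs as possible, and let $U_a=\{\alpha\mid(a,\alpha)\text{ is flat}\}$. Then \ref{B1} holds for every $(z,d)$. We shall find $(z,d)$ for which \ref{B2} and \ref{B3} hold as well.

\begin{claim}\label{cl:sparse}
Let $\alpha\notin U_a$ and $\varepsilon>0$. There is $R\in\N$ such that the following holds for every $w\in\N_0^D$. If $(u,u')$ is a uniformly random pair of points of $[R]^D$ which agree outside coordinate $\alpha$, then $\chi_a(w+u)=\chi_a(w+u')$ with probability at most $2\varepsilon$.
\end{claim}

\begin{claimproof}
First, there is $K$ such that for no $(z,d)$ is the function $v\mapsto\chi_a(z+d*v)$ on $\{0,\ldots,K\}^D$ independent of $v_\alpha$. Otherwise we could rescale by such a pair for each $K$ and pass to the limit of a convergent subsequence. This would be a system in $\cX$ with the additional flat pair $(a,\alpha)$.

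Partition the cube $w+[R]^D$ into lines parallel to $\be_\alpha$. Call a point \emph{heavy} if its colour under $\chi_a$ appears at least $\varepsilon R$ times on its line. On each line, number the colours of the heavy points with distinct positive integers which are at most $1/\varepsilon$. Suppose there are at least $\varepsilon R^D$ heavy points. Then at least $\varepsilon^2R^D$ of them receive the same number. If $R$ is large in terms of $\varepsilon$, $K$ and $D$, Theorem~\ref{thm:BL} gives a box $z+d*\{0,\ldots,K\}^D$ among these points. Any two points of this box on the same line have the same colour, contrary to the choice of $K$.

Thus $w+u$ is heavy with probability less than $\varepsilon$. If it is not heavy, then $w+u'$ has the same colour with conditional probability less than $\varepsilon$.
\end{claimproof}

Extend the colourings to $\Z^D$ arbitrarily. For $E\subseteq\Z^D$, let $\mu(E)$ be the limit of $|E\cap[N]^D|/N^D$ along a fixed non-principal ultrafilter. Then $\mu$ is finitely additive and translation invariant, and $\mu(\N_0^D)=1$. The corresponding averages of bounded functions satisfy the Cauchy--Schwarz inequality.

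\begin{claim}\label{cl:weyl}
Let $\alpha\notin U_a$. Then every colour class $E$ of $\chi_a$ has $\mu(E)=0$. Moreover, for every $b\in[m]$ and every $u\in\Z^D$ with $u_\alpha\neq0$,
\begin{equation}\label{eq:avg}
\lim_{H\to\infty}\frac1H\sum_{d=1}^H\mu\{z\mid\chi_a(z+d*u)=\chi_b(z)\}=0.
\end{equation}
\end{claim}

\begin{claimproof}
Put $\phi(v)=\mu\{z\mid\chi_a(z+v)=\chi_a(z)\}$. By invariance,
\[
\phi(v-v')=\mu\{z\mid\chi_a(z+v)=\chi_a(z+v')\}.
\]
The indicator matrix of an equivalence relation is positive semi-definite, so $\phi$ is a positive definite function on $\Z^D$. Write $\mathrm{e}(t)=\exp(2\pi\sqrt{-1}\,t)$. By the Herglotz--Bochner theorem, $\phi(v)=\int\mathrm{e}(\theta\cdot v)\,d\sigma(\theta)$ for a probability measure $\sigma$ on $(\mathbb{R}/\Z)^D$.

Given $\varepsilon>0$, take $R$ from Claim~\ref{cl:sparse} and average its conclusion over $w$ with respect to $\mu$. This gives
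\begin{equation}\label{eq:line}
\frac1{R^2}\sum_{s,s'\in[R]}\phi((s-s')\be_\alpha)\leq2\varepsilon.
\end{equation}
For a colour class $E$, Cauchy--Schwarz applied to $z\mapsto R^{-1}\sum_{s\in[R]}1_E(z+s\be_\alpha)$ shows that $\mu(E)^2$ is at most the left side of \eqref{eq:line}. As $\varepsilon$ is arbitrary, $\mu(E)=0$. Since $\phi\geq0$, it also follows from \eqref{eq:line} that, for every $\beta\in\mathbb{R}/\Z$,
\[
\sigma\{\theta\mid\theta_\alpha=\beta\}\leq\int\Big|\frac1R\sum_{s=1}^R\mathrm{e}(s(\theta_\alpha-\beta))\Big|^2d\sigma(\theta)\leq2\varepsilon.
\]
Hence $\theta_\alpha$ is irrational for $\sigma$-almost every $\theta$.

If $\chi_a(z+d*u)$ and $\chi_a(z+d'*u)$ both equal $\chi_b(z)$, then they equal each other. So, by Cauchy--Schwarz, the square of the average in \eqref{eq:avg} is at most
\[
\frac1{H^2}\sum_{d,d'\in[H]}\phi(d*u-d'*u)=\int\Big|\frac1H\sum_{d=1}^H\mathrm{e}\big(u_1\theta_1d+\cdots+u_D\theta_Dd^D\big)\Big|^2d\sigma(\theta).
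\]
For almost every $\theta$ the coefficient of $d^\alpha$ is irrational, and then the integrand tends to $0$ by Weyl's theorem. Dominated convergence gives \eqref{eq:avg}.
\end{claimproof}

Let $E_d$ be the set of $z\in\N_0^D$ for which $(z,d)$ violates \ref{B2} or \ref{B3}. There are finitely many choices of $a,b,v,v'$, and each $C_d$ is finite. So Claim~\ref{cl:weyl}, applied with $u=v-v'$, shows that $H^{-1}\sum_{d\leq H}\mu(E_d)\to0$. In particular $E_d\neq\N_0^D$ for some $d$. Our system therefore has a good pair, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We first construct a long vector $\by$ for which we know how the colour of a monomial $y_B$ responds to adding monomials in the variables before $y_{\max B}$. The numbers $x_1,\ldots,x_k$ will then be monomials in $\by$ on disjoint sets of indices.

Fix $n\in\N$ and a finite non-empty set $\Lambda\subset\Qp$. Let $c$ be a colouring of $\Qp$, let $B\subseteq[n]$ be non-empty and let $i=\max B$. We say that $\bx\in\Qp^n$ is \emph{regular at $B$} if there are families $\cA_\lambda\subseteq\cS_i$, for $\lambda\in\Lambda$, such that the following hold for all $\lambda,\lambda'\in\Lambda$ and $P,P'\in\cP_i(\Lambda)$.
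\begin{enumerate}[label=$(\mathrm{R\arabic*})$]
\item\label{R1} If $\supp P\subseteq\cA_\lambda$, then $c(\lambda(x_B+P(\bx)))=c(\lambda x_B)$.
\item\label{R2} If $c(\lambda(x_B+P(\bx)))=c(\lambda'(x_B+P'(\bx)))$, then $\supp(P-P')\subseteq\cA_\lambda$.
\item\label{R3} If $P'\neq0$ and $c(\lambda(x_B+P(\bx)))=c(P'(\bx))$, then $\cA_\lambda=\cS_i$.
\end{enumerate}
Regularity at $B$ depends only on $x_1,\ldots,x_i$, and it is automatic when $i=1$.

Next we describe the changes that we allow ourselves to make to $\bx$. Define the \emph{weight} of a set $S$ to be $\omega(S)=\sum_{j\in S}3^{j-1}$, and put $\omega_i=\omega([i-1])$. Every integer $\nu$ with $|\nu|\leq\omega_i$ can be written uniquely as $\sum_{j<i}\varepsilon_j3^{j-1}$ with $\varepsilon_j\in\{-1,0,1\}$. We set $\xi_\nu(\bx)=\prod_{j<i}x_j^{\varepsilon_j}$. In particular,
\begin{equation}\label{eq:ratio}
\xi_{\omega(S)-\omega(T)}(\bx)=x_S/x_T\qquad\text{for all }S,T\subseteq[i-1].
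\end{equation}
For $2\leq i\leq n$ and $0\leq t\leq\omega_i$, an \emph{$(i,t)$-move} is a map $\bx\mapsto\by$ on $\Qp^n$ of the form
\[
y_j=\rho_jx_j\quad(j\neq i),\qquad y_i=\rho_i\Big(x_i+\sum_{-t<\nu\leq\omega_i}w_\nu\xi_\nu(\bx)\Big),
\]
with rational constants $\rho_j>0$ and $w_\nu\geq0$. Every move is triangular. Since each $\xi_\nu$ is a Laurent monomial in $x_1,\ldots,x_{i-1}$, the $(i,t)$-moves are closed under composition. They include the $(i,t')$-moves for every $t'\leq t$.

The first lemma says that one move from a finite list achieves regularity at $B$, and does so in a way which survives any of finitely many prescribed later moves.

\begin{lemma}\label{lem:step}
Let $B=T\cup\{i\}$, where $2\leq i\leq n$ and $T\subseteq[i-1]$, and let $t=\omega(T)$. For every finite non-empty set $\cF$ of $(i,t)$-moves there is a finite set $\cG$ of $(i,t)$-moves with the following property. For every colouring $c$ and every $\bx\in\Qp^n$, there is $g\in\cG$ such that $f(g(\bx))$ is regular at $B$ for all $f\in\cF$.
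\end{lemma}

\begin{proof}
Let $D=\omega_i+t$. For a move $f\in\cF$ with constants $\rho_j,w_\nu$ and a polynomial $P=\sum a_SX_S\in\cP_i(\Lambda)$, define
\[
v(f,P)=Q\Big(\sum_{\alpha=1}^Dw_{\alpha-t}\,\be_\alpha+\sum_{S\in\cS_i}a_S\frac{\rho_S}{\rho_B}\,\be_{\omega(S)}\Big).
\]
Here $Q\in\N$ is chosen to clear all denominators, so that these finitely many vectors lie in $\{0,\ldots,L\}^D$ for some $L$. Distinct sets have distinct weights, and hence
\begin{equation}\label{eq:supp}
\supp\big(v(f,P)-v(f,P')\big)=\{\omega(S)\mid S\in\supp(P-P')\}.
\end{equation}

Let $Z$ be given by Theorem~\ref{thm:box} with $m=|\cF||\Lambda|$ and $M=|\cF||\cP_i(\Lambda)|$. For $(z,d)\in\N_0^D\times\N$, let $g_{z,d}$ be the $(i,t)$-move $\bx\mapsto\bx'$ which fixes the coordinates after the $i$-th and has
\[
x'_j=d^{3^{j-1}}x_j\quad(j<i),\qquad x'_i=d^{-t}\Big(x_i+\frac1Q\sum_{\alpha=1}^Dz_\alpha\xi_{\alpha-t}(\bx)\Big).
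\]
We take $\cG=\{g_{z,d}\mid(z,d)\in Z\}$, which depends on neither $c$ nor $\bx$.

Let $\bx'=g_{z,d}(\bx)$ and $\by=f(\bx')$. We have $x'_S=d^{\omega(S)}x_S$ for $S\subseteq[i-1]$, and $\xi_\nu(\bx')=d^\nu\xi_\nu(\bx)$. Together with \eqref{eq:ratio}, this gives
\begin{align*}
y_B&=\rho_Bx_T\Big(x_i+\sum_{\alpha=1}^D\Big(\frac{z_\alpha}Q+w_{\alpha-t}d^\alpha\Big)\xi_{\alpha-t}(\bx)\Big),\\
y_S&=\rho_Bx_T\cdot\frac{\rho_S}{\rho_B}\,d^{\omega(S)}\xi_{\omega(S)-t}(\bx)\qquad(S\in\cS_i).
\end{align*}
For $(f,\lambda)\in\cF\times\Lambda$, define a colouring of $\N_0^D$ by
\[
\chi_{f,\lambda}(u)=c\Big(\lambda\rho_Bx_T\Big(x_i+\frac1Q\sum_{\alpha=1}^Du_\alpha\xi_{\alpha-t}(\bx)\Big)\Big).
\]
The two identities above show that, for all $(z,d)$ and with $\by=f(g_{z,d}(\bx))$,
\begin{equation}\label{eq:transfer}
c\big(\lambda(y_B+P(\by))\big)=\chi_{f,\lambda}\big(z+d*v(f,P)\big).
\end{equation}
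Finally, let $C_d$ be the set of colours $c(P'(\by))$, where $f\in\cF$ and $0\neq P'\in\cP_i(\Lambda)$. It has at most $M$ elements, and it does not depend on $z$ because $y_1,\ldots,y_{i-1}$ do not.

Theorem~\ref{thm:box} now gives $(z,d)\in Z$ and sets $U_{f,\lambda}\subseteq[D]$. Fix $f\in\cF$ and put $\cA_\lambda=\{S\in\cS_i\mid\omega(S)\in U_{f,\lambda}\}$. By \eqref{eq:supp} and \eqref{eq:transfer}, the properties \ref{B1}, \ref{B2} and \ref{B3} imply \ref{R1}, \ref{R2} and \ref{R3}, respectively, for $f(g_{z,d}(\bx))$.
\end{proof}

We now obtain regularity at all sets at once. We then use the multipliers $\lambda,\lambda'$ in \ref{R2} to separate sums from products, which is property \ref{A4} below.

\begin{lemma}\label{lem:all}
For all $n,p\in\N$ there is a finite set $\cH$ of triangular maps on $\Qp^n$ with the following property. For every colouring $c$ and every $\bu\in\Qp^n$, there are $h\in\cH$ and families $\cA(B)\subseteq\cS_{\max B}$, for non-empty $B\subseteq[n]$, such that $\by=h(\bu)$ satisfies the following whenever $\max B=\max B'=i$ and $P,P'\in\cP_i([p])$.
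\begin{enumerate}[label=$(\mathrm{A\arabic*})$]
\item\label{A1} If $\supp P\subseteq\cA(B)$, then $c(y_B+P(\by))=c(y_B)$.
\item\label{A2} If $c(y_B+P(\by))=c(y_B+P'(\by))$, then $\supp(P-P')\subseteq\cA(B)$.
\item\label{A3} If $P'\neq0$ and $c(y_B+P(\by))=c(P'(\by))$, then $\cA(B)=\cS_i$.
\item\label{A4} If $c(y_B+P(\by))=c(y_{B'})$, then every $S\in\supp P$ with $S\not\subseteq B$ belongs to $\cA(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the quadruples $(B,B',P,S)$ with $\max B=\max B'$, $P\in\cP_{\max B}([p])$, $S\in\supp P$ and $S\not\subseteq B$. Let $R$ be an integer greater than twice their number, and take
\[
\Lambda=\{a2^j\mid a\in[p],\ j\in\Z,\ |j|\leq nR\}.
\]

\begin{claim}\label{cl:iterate}
There is a finite set $\cG$ of triangular maps such that, for every $c$ and $\bu$, some $g\in\cG$ makes $g(\bu)$ regular at every non-empty $B\subseteq[n]$.
\end{claim}

\begin{claimproof}
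List the non-empty subsets of $[n]$ other than $\{1\}$ as $B_1,\ldots,B_r$, in increasing order of their maxima and, among sets with the same maximum, in decreasing order of weight. Put $i_s=\max B_s$ and $t_s=\omega(B_s\setminus\{i_s\})$. We define finite sets $\cG_s$ of $(i_s,t_s)$-moves for $s=r,r-1,\ldots,1$.

Suppose that $\cG_r,\ldots,\cG_{s+1}$ have been defined. By the choice of the order, each of their members either is an $(i_s,t_s)$-move or only multiplies the first $i_s$ coordinates by constants. Hence every composition $g_r\circ\cdots\circ g_{s+1}$ with $g_j\in\cG_j$ agrees with an $(i_s,t_s)$-move in its first $i_s$ coordinates. (For $s=r$ the composition is the identity.) Let $\cF_s$ contain one such move for each composition, and let $\cG_s$ be given by Lemma~\ref{lem:step} for $B_s$ and $\cF_s$.

Let $\cG$ be the set of all compositions $g_r\circ\cdots\circ g_1$ with $g_s\in\cG_s$. Given $c$ and $\bu$, choose $g_1,\ldots,g_r$ in this order, obtaining $g_s$ from Lemma~\ref{lem:step} at the point $g_{s-1}\circ\cdots\circ g_1(\bu)$. Whatever the later choices are, the final vector is regular at $B_s$.
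\end{claimproof}

Let $\cH$ consist of the maps obtained by applying a member of $\cG$ and then multiplying the coordinates by $2^{\tau_1},\ldots,2^{\tau_n}$, for some $\tau\in[R]^n$. Given $c$ and $\bu$, let $\bx=g(\bu)$ be as in Claim~\ref{cl:iterate}, and let the families $\cA_\lambda(B)$ witness its regularity at $B$.

For $\tau\in[R]^n$, write $\tau(S)=\sum_{j\in S}\tau_j$ and put $y_j=2^{\tau_j}x_j$ and $\cA(B)=\cA_{2^{\tau(B)}}(B)$. If $\max B=i$ and $P=\sum a_SX_S\in\cP_i([p])$, then
\begin{equation}\label{eq:scale}
y_B+P(\by)=2^{\tau(B)}\big(x_B+P_\tau(\bx)\big),\quad\text{where }P_\tau=\sum_Sa_S2^{\tau(S)-\tau(B)}X_S\in\cP_i(\Lambda).
\end{equation}
Also, $P(\by)$ is the value at $\bx$ of $\sum a_S2^{\tau(S)}X_S\in\cP_i(\Lambda)$. So \ref{A1}--\ref{A3} follow from \ref{R1}--\ref{R3} for every $\tau$. It remains to choose $\tau$ so that \ref{A4} holds.

Fix a quadruple $(B,B',P,S)$, with $i=\max B$. Call $\tau$ \emph{bad} for it if $c(y_B+P(\by))=c(y_{B'})$ but $S\notin\cA_{2^{\tau(B)}}(B)$. Pick $j\in S\setminus B$, and let $\delta=\be_j$ if $j\notin B'$ and $\delta=\be_j-\be_i$ if $j\in B'$. Adding $\delta$ to $\tau$ leaves $\tau(B')$ unchanged and strictly increases $\tau(S)-\tau(B)$.

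Suppose that two bad vectors $\tau,\tau'$ differ by a non-zero multiple of $\delta$. They give the same value of $y_{B'}$, so by \eqref{eq:scale},
\[
c\big(2^{\tau(B)}(x_B+P_\tau(\bx))\big)=c\big(2^{\tau'(B)}(x_B+P_{\tau'}(\bx))\big).
\]
The coefficients of $X_S$ in $P_\tau$ and $P_{\tau'}$ differ. Hence $S\in\cA_{2^{\tau(B)}}(B)$ by \ref{R2}, a contradiction.

The cube $[R]^n$ is covered by at most $2R^{n-1}$ lines parallel to $\delta$, so at most $2R^{n-1}$ vectors are bad for a given quadruple. By the choice of $R$, some $\tau$ is bad for none of them.
\end{proof}

It costs nothing to allow more sums than Theorem~\ref{thm:main} asks for, so we prove the following statement. Theorem~\ref{thm:main} follows by discarding the additional sums.

\begin{theorem}\label{thm:strong}
Let $p\in\N$. Theorem~\ref{thm:main} holds when the sums with leading term $x_j$ are taken to be all the expressions $x_j+P(x_1,\ldots,x_{j-1})$ with $0\neq P\in\cP_j([p])$.
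\end{theorem}

\begin{proof}
Let $K$ be given by Theorem~\ref{thm:taylor} for $\ell=2k+2$, let $n$ be given by Theorem~\ref{thm:GR} for $K$, and let $\cH$ be given by Lemma~\ref{lem:all} for $n$ and $p$.

Since $\cH$ is a finite set of triangular maps, we can choose $u_1,\ldots,u_n\in\Qp$ successively so large that, for every $h\in\cH$, the vector $\by=h(\bu)$ satisfies
\begin{equation}\label{eq:growth}
y_B>F(y_{S_1},\ldots,y_{S_r})
\end{equation}
whenever $B\subseteq[n]$ is non-empty, $0\leq r<k$ and $S_1,\ldots,S_r\in\cS_{\max B}$. Indeed, if $\max B=i$, then the right side depends only on $u_1,\ldots,u_{i-1}$, while the left side tends to infinity with $u_i$. Now fix $\by$ and the families $\cA(B)$ given by Lemma~\ref{lem:all} for $c$ and $\bu$.

Given disjoint non-empty sets $S,B\subseteq[n]$ with $\max S<\max B$, colour $\{S,B\}$ red if $S\in\cA(B)$ and blue otherwise. Take $W_1,\ldots,W_K$ from Theorem~\ref{thm:GR}, numbered in increasing order of their maxima. Apply Theorem~\ref{thm:taylor} to the colouring $E\mapsto c(y_{W_E})$ to obtain $E_1,\ldots,E_{2k+2}$. We pair these sets from the middle outwards, putting
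\[
B_j=W_{E_{k+1-j}\cup E_{k+2+j}}\qquad(0\leq j\leq k).
\]
The sets $B_0,\ldots,B_k$ are pairwise disjoint, and their maxima satisfy $i_0<\cdots<i_k$. Define $x_j=y_{B_j}$ for $j\in[k]$. The set $B_0$ is a spare one, used in Case 2 below. The growth requirement follows from \eqref{eq:growth}.

For non-empty $I\subseteq[k]$, the first of the sets $E_s$ used in $B_I$ has $s=k+1-\max I$, and the last has $s=k+2+\max I$. So the three middle relations of Theorem~\ref{thm:taylor} coincide on these unions. As $x_I=y_{B_I}$, the function $I\mapsto c(x_I)$ is
\begin{equation}\label{eq:three}
\text{constant,}\quad\text{or an injective function of }\max I,\quad\text{or injective.}
\end{equation}

Regard $x_j$ as its own leading term. The members of the configuration with leading term $x_j$ are of two kinds. There are the monomials $y_{B_J}$ with $J\subseteq[k]$ and $\max J=j$. There are also the sums $y_{B_j}+\tilde P(\by)$, where $\tilde P\in\cP_{i_j}([p])$ arises from $P$ by replacing each $X_I$ with $X_{B_I}$. Distinct $P$ give distinct $\tilde P$, and $\supp\tilde P$ consists of sets $B_I$ with $\varnothing\neq I\subseteq[j-1]$.

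\medskip
\textbf{Case 1.} All pairs of disjoint unions of the sets $W_s$ are red.

Then $\supp\tilde P\subseteq\cA(B_j)$ for every sum with leading term $x_j$, so the sums are dominated by \ref{A1}. The three alternatives in \eqref{eq:three} give \ref{T1}, \ref{T2} and \ref{T3}, respectively.

\medskip
\textbf{Case 2.} All pairs of disjoint unions of the sets $W_s$ are blue.

A member with leading term $x_{j'}$, where $j'<j$, equals $P'(\by)$ for some non-zero $P'\in\cP_{i_j}([p])$. If $J\subseteq[k]$ and $\max J=j$, then $B_0\in\cS_{i_j}\setminus\cA(B_J)$. So \ref{A3} shows that members with different leading terms have different colours. In particular $x_1,\ldots,x_k$ have distinct colours, which rules out the first alternative in \eqref{eq:three}.

Now consider the members with leading term $x_j$. The sets $B_I$ with $\varnothing\neq I\subseteq[j-1]$ are disjoint from $B_j$, and none of them is in $\cA(B_j)$. By \ref{A2}, the colours of the sums differ from one another and from $c(x_j)$. By \ref{A4} with $B=B_j$ and $B'=B_J$, no sum has the colour of a product. Hence the sums are rainbow, and the two remaining alternatives in \eqref{eq:three} give \ref{T4} and \ref{T5}.
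\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}

For each of the five types we give a colouring under which the other four cannot occur. The growth requirement is used only for the last colouring.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
\textbf{Types \ref{T1} and \ref{T5}.} A constant colouring allows only \ref{T1}. Under an injective colouring we have $c(x_1+x_2)\neq c(x_2)$, which excludes \ref{T1}--\ref{T3}. Type \ref{T4} would give $x_1x_3=x_2x_3=x_3$ and so $x_1=x_2$. Thus only \ref{T5} can occur.

\medskip
\textbf{Types \ref{T2} and \ref{T3}.} Let $v$ be the $2$-adic valuation. We consider the colouring $v$ itself, and the colouring $c'$ which records the sign of $v(x)$ and, if $v(x)\neq0$, the integer $\lfloor\log_2|v(x)|\rfloor$.

Under either colouring, if $x_1$, $x_2$ and $x_1x_2$ have the same colour, then $v(x_1)=v(x_2)=0$. In that case $v(x_1+x_2)>0$, so \ref{T1} fails. If $x_1$ and $x_2$ have different colours, then $v(x_1)\neq v(x_2)$, so $x_1+x_2$ has the colour of one of them. This excludes \ref{T4} and \ref{T5}.

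Under $v$, type \ref{T2} would give $v(x_1x_3)=v(x_2x_3)=v(x_3)$ and so $v(x_1)=v(x_2)$. Thus $v$ allows only \ref{T3}.

Under $c'$, suppose that \ref{T3} holds, so that all the $x_I$ have distinct colours. Choose $j$ to maximise $V=|v(x_j)|$, and note that $V>0$. For each $I\subseteq[k]\setminus\{j\}$, at least one of $|v(x_I)|$ and $|v(x_{I\cup\{j\}})|$ lies in $[V/2,kV]$. Hence at least $2^{k-1}$ non-empty sets $I$ have $|v(x_I)|\in[V/2,kV]$. These $x_I$ receive at most $2(\log_2(2k)+2)$ colours, which is less than $2^{k-1}$ for $k\geq5$. Thus $c'$ allows only \ref{T2}.

\medskip
\textbf{Type \ref{T4}.} Let $H_m=\{r/s\mid r,s\in[m]\}$, and let $G_m$ be the multiplicative group generated by $H_m$. Call $y\in\Qp$ \emph{$m$-exceptional} if there are distinct $a,b\in H_m$ such that $\xi=1+a/y$ and $\eta=1+b/y$ both lie in $G_m$. Then $b\xi-a\eta=b-a$, so by Theorem~\ref{thm:mahler} there are only finitely many $m$-exceptional numbers.

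Choose $0=Y_1<Y_2<\cdots$ so that, for all $m\geq2$, the number $Y_m$ exceeds every $m$-exceptional number and $Y_{m+1}\geq m^2Y_m$. Define
\[
c(y)=(m,\,yG_m)\qquad\text{for }Y_m\leq y<Y_{m+1}.
\]
Choose $F$ so that the growth requirement implies $1<x_1<x_2$ and $x_3>Y_{m_0}$, where $m_0\geq2$ is least with $x_1,x_2\in H_{m_0}$. Then $Y_m\leq x_3<Y_{m+1}$ for some $m\geq m_0$.

As $x_3$ is not $m$-exceptional, the numbers $x_3$, $x_3+x_1$ and $x_3+x_2$ do not all have the same colour. This excludes \ref{T1}--\ref{T3}. The four numbers $x_3$, $x_1x_3$, $x_2x_3$ and $x_1x_2x_3$ lie in $[Y_m,Y_{m+2})$, since $x_1x_2\leq m^2$. Each of them therefore has colour $(m,x_3G_m)$ or $(m+1,x_3G_{m+1})$, which excludes \ref{T5}. Thus only \ref{T4} can occur.
\end{proof}

\end{document}
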